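\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}^2}
\def\Bou{\mathfrak{B}}
\def\FF{\mathcal{F}_0}
\def\Rf{R_{\varnothing}}
\def\xp{x_\parallel}
\def\la{\langle}
\def\ra{\rangle}
\def\de{\partial}
\def\lam{\lambda}
\def\ts{\tau_\Sigma}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\slim}{s-lim}

\title[Scattering from a deformed plane by the method of images]{Scattering from a locally deformed semitransparent plane by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_F=-\Delta+\alpha\,\delta_{\pi_F}$, $\alpha>0$, where $\pi_F\subset\R^3$ is the graph of a continuous function $F$ with compact support. We give a short proof of the results of Cacciapuoti, Fermi and Posilicano on the couple $(A_F,A_0)$: the limiting absorption principle, asymptotic completeness, the formula for the scattering matrix $S_F(\lam)$, and its convergence to the identity as $F\to0$. The proof rests on an image formula which expresses the resolvent of $A_0$ through the free one. It also shows that $A_F$ has no embedded eigenvalues, as those authors conjectured, and that $\|S_F(\lam)-1\|\le C\|F\|_{L^1(\R^2)}$ with $C$ independent of $F$.
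\end{abstract}

\maketitle

\begin{footnotesize}
\emph{Keywords:} $\delta$-interactions on surfaces, method of images, wave operators, embedded eigenvalues.
\end{footnotesize}

\section{Introduction}

Fix $\alpha>0$ and consider, in $L^2(\R^3)$, the Schr\"odinger operators
\[
A_0=-\Delta+\alpha\,\delta_{\pi_0}\,,\qquad A_F=-\Delta+\alpha\,\delta_{\pi_F}\,.
\]
Their potentials are concentrated on the plane $\pi_0=\{x_1=0\}$ and on the graph $\pi_F=\{x_1=F(\xp)\}$, where $x=(x_1,\xp)\in\R\times\R^2$. The standing assumption is:

\smallskip
$F:\R^2\to\R$ is continuous and has compact support.
\smallskip

\noindent The operators are defined in Section \ref{s:res}. For Lipschitz $F$ they are those of \cite{CFP}.

Exner and Kondej treated scattering by local deformations of an attractive line in \cite{EK05,EK18}. The couple $(A_F,A_0)$ was analysed by Cacciapuoti, Fermi and Posilicano in \cite{CFP} (see also the account \cite{CFP2}), along the lines developed for compact surfaces in \cite{MPS,MP}. For Lipschitz $F$ they obtained four results. The first is a limiting absorption principle (LAP) outside a discrete set of embedded eigenvalues \cite[Th.~4.13]{CFP}. The second is existence and asymptotic completeness of the wave operators \cite[Th.~6.1]{CFP}. The third is a formula for the scattering matrix \cite[Cor.~7.2]{CFP}. The last is the estimate
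\begin{equation}\label{old}
\|S_F(\lam)-1\|^2=\mathcal O\Big(\int_{\R^2}|F|^\gamma\,d\xp\Big)\qquad\text{as }F\to0\,,\quad 0<\gamma<1
\end{equation}
\cite[Th.~7.7, Rem.~7.8]{CFP}. They conjectured that the exceptional set is empty \cite[Rem.~6.2]{CFP}. Their proof uses weighted Sobolev spaces of fractional order, a theorem of Ben-Artzi and Devinatz on tensor products, Renger's perturbation theory for LAP, a block operator reduction of two Kre\u{\i}n formulae, the completeness criterion of \cite{MP}, and Birman--Yafaev theory with the invariance principle.

We prove all four results without these tools. Besides textbook analysis, we use three classical facts: Agmon's LAP for the \emph{free} Laplacian, Rellich's lemma, and the eigenfunction expansion of a point interaction on the line.

Section \ref{s:prelim} fixes the notation. In Section \ref{s:res} we write the resolvent of $A_0$ as
\[
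R_0(z)=\Rf(z)-PT\Rf(z)Q^*\,,
\]
where $\Rf(z)$ is the free resolvent and $P,T,Q$ are elementary operators which do not depend on $z$ (Lemma \ref{l:image}). This formula is used three times. First, it makes LAP for $A_0$ immediate. Second, it lets us apply Rellich's lemma to $A_0$. In Section \ref{s:LAP} this excludes exceptional energies, so that LAP for $A_F$ holds on all of $(0,+\infty)$ by the Fredholm alternative (Theorem \ref{t:LAP}). Completeness (Theorem \ref{t:wo}) and the scattering matrix (Theorem \ref{t:S}) then follow by direct computation in Sections \ref{s:wo} and \ref{s:sm}. Third, together with the fundamental theorem of calculus across the layer between $\pi_0$ and $\pi_F$, it gives (Theorem \ref{t:est})
\[
\|S_F(\lam)-1\|_{\Bou(L^2(\Sp))}\le C\int_{\R^2}|F|\,d\xp\,,
\]
with $C$ independent of $F$. This is stronger than \eqref{old}.

The individual ingredients are known. A half-line of images for a Robin boundary goes back to Sommerfeld and van der Pol, see \cite{OGP}; for a $\delta$-potential on the line compare \cite{GS}. The first order operator used in Lemma \ref{l:rellich} is that of the Robin reflection principle \cite{DL}, and analyticity in the momentum is a familiar way to exclude embedded eigenvalues in stratified media \cite{We,Ha}. The perturbation scheme is that of Agmon and Kuroda \cite{Ag,Ku}, see also \cite{Y}. Cook's method for forms is treated in \cite{Si}, and writing a potential as a divergence is standard for oscillating potentials \cite{Co}. The closest recent work is Watanabe's \cite{Wa1,Wa2}, on a locally perturbed half-space with $C^2$ boundary and an attractive Robin condition. He proves LAP and absence of positive eigenvalues for that model. He also points out that surface waves obstruct the reflection principle for his sign of the coupling, and not for the opposite one, which is ours. To our knowledge, the absence of embedded eigenvalues for $A_F$ and the linear bound above are new.

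\section{Notation and preliminaries}\label{s:prelim}

\noindent$\bullet$ We set $\beta:=\alpha/2$, $\Sigma:=\supp F$, $\de_1:=\de/\de x_1$ and $\la x\ra:=(1+|x|^2)^{1/2}$.

\smallskip\noindent$\bullet$ The $L^2$ product $\la\cdot,\cdot\ra$ is antilinear in the first entry. Dualities and adjoints are those it induces. The Fourier transform is $\hat h(k)=\la e_k,h\ra$, where $e_k(x):=(2\pi)^{-3/2}e^{ik\cdot x}$.

\smallskip\noindent$\bullet$ $\Bou(X,Y)$ is the space of bounded operators from $X$ to $Y$. If $B\in\Bou(X,Y)$ and $C\in\Bou(Y,X)$, then $1+BC$ is invertible if and only if $1+CB$ is, and
\begin{equation}\label{BC}
(1+BC)^{-1}=1-B(1+CB)^{-1}C\,,\qquad (1+BC)^{-1}B=B(1+CB)^{-1}\,.
\end{equation}

\noindent$\bullet$ We put $\Pi_\pm:=\{z\in\C:\pm\Im z>0\}\cup(0,+\infty)$. When a resolvent $R(z)$ extends continuously to $\Pi_\pm$, its value at $\lam>0$ is written $R^\pm(\lam)$.

\subsection{Weighted Sobolev spaces and traces}
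For integer $r$ and real $s$ let $H^r_s:=\la x\ra^{-s}H^r(\R^3)$, $H^r:=H^r_0$ and $L^2_s:=H^0_s$. The dual of $H^1_{-s}$ is $H^{-1}_s$.

The trace $(\tau_Fu)(\xp):=u(F(\xp),\xp)$ is bounded from $H^1$ to $L^2(\R^2)$. Indeed, integrating the one-dimensional inequality $\|v\|_\infty^2\le\|v\|_2\|v'\|_2$ over $\xp$ gives
\begin{equation}\label{trace}
\|\tau_Fu\|^2_{L^2(\R^2)}\le\|u\|_{L^2}\|\de_1u\|_{L^2}\,.
\end{equation}
Define
\[
\ts:H^1_{-s}\to L^2(\Sigma)\oplus L^2(\Sigma)\,,\qquad \ts u:=(\tau_Fu)|_\Sigma\oplus(\tau_0u)|_\Sigma\,.
\]
This map is compact for every $s$: multiply $u$ by a cutoff function, and use \eqref{trace} and the compactness of $H^1_{loc}\subset L^2_{loc}$.

\subsection{The free resolvent}
Let $\Rf(z):=(-\Delta-z)^{-1}$. Agmon's theorem \cite[Th.~4.1]{Ag} states that, for $s>1/2$, $\Rf$ extends to a norm continuous function $\Pi_\pm\to\Bou(L^2_s,H^2_{-s})$. Every $f\in H^{-1}_s$ equals $g-\operatorname{div}\nabla g$ with $g=(1-\Delta)^{-1}f\in H^1_s$, and $\Rf$ commutes with derivatives. Hence
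\begin{equation}\label{agmon}
\Rf:\Pi_\pm\to\Bou(H^{-1}_s,H^1_{-s})\quad\text{is norm continuous for }s>1/2\,.
\end{equation}
On compactly supported $f$ one has $\Rf^\pm(\lam)f=G_\pm*f$, with $G_\pm(x):=e^{\pm i\sqrt\lam|x|}/(4\pi|x|)$.

Rellich's lemma \cite[Ch.~2]{CK} states that a solution of $(\Delta+\lam)w=0$, $\lam>0$, in the exterior of a ball vanishes there if $\int_{|x|=r}|w|^2\to0$ as $r\to\infty$. For a compactly supported distribution $h$,
\[
(G_\pm*h)(x)=\sqrt{\pi/2}\;|x|^{-1}e^{\pm i\sqrt\lam|x|}\,\hat h\big(\!\pm\!\sqrt\lam\,x/|x|\big)+\mathcal O(|x|^{-2})\,.
\]
We shall therefore use the lemma in the form
\begin{equation}\label{rellich}
\hat h=0\ \text{ on }\{|k|^2=\lam\}\quad\Longrightarrow\quad G_\pm*h=0\ \text{ outside a ball}.
\end{equation}

\section{The operators $A_0$ and $A_F$ and their resolvents}\label{s:res}

\subsection{Definition of $A_F$}
By \eqref{trace}, the form $\|\nabla u\|^2+\alpha\|\tau_Fu\|^2_{L^2(\R^2)}$ is closed and nonnegative on $H^1$. Let $A_F$ be its self-adjoint operator. We use the same symbol for the extension
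\[
A_F=-\Delta+\alpha\,\tau_F^*\tau_F:H^1\to H^{-1}\,,
\]
which also maps $H^1_{loc}$ continuously into distributions. For $z\notin[0,+\infty)$ we have $R_F(z):=(A_F-z)^{-1}\in\Bou(H^{-1},H^1)$. Since $A_F-z=(1+\alpha\tau_F^*\tau_F\Rf(z))(-\Delta-z)$, identity \eqref{BC} gives
\[
R_F(z)=\Rf(z)-\alpha\,\Rf(z)\tau_F^*\big(1+\alpha\,\tau_F\Rf(z)\tau_F^*\big)^{-1}\tau_F\Rf(z)\,.
\]
This is the formula which defines $A_F$ in \cite[Th.~3.4]{CFP}. It equips $\pi_F$ with the measure $d\xp$. The jump condition $[\de_{\mathbf n}u]=\alpha u$, also written in \cite{CFP}, corresponds instead to the area measure. That variant is covered by Remark \ref{r:area}.

\subsection{Resolvent and eigenfunctions of $A_0$}
Put
\[
(Pu)(x):=u(|x_1|,\xp)\,,\qquad (Qu)(x):=u(-|x_1|,\xp)\,,
\]
\[
(Tu)(x):=\beta\int_0^\infty e^{-\beta t}\,u(x_1+t,\xp)\,dt\,.
\]
These operators are bounded on $W^{1,\infty}(\R^3)$ and on every $H^1_s$. For $T$, note that translation by $t$ has norm $\mathcal O(\la t\ra^{|s|})$ on $H^1_s$. Hence $Q^*$ is bounded on every $H^{-1}_s$. It folds a source onto the half-space $x_1\le0$, and it preserves compactness of supports. An integration by parts gives
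\begin{equation}\label{T}
(\beta-\de_1)T=\beta\,.
\end{equation}

\begin{lemma}\label{l:image}
For $z\notin[0,+\infty)$ one has, on $H^{-1}$,
\begin{equation}\label{image}
R_0(z)=\Rf(z)-PT\Rf(z)Q^*\,.
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $f\in L^2$. Set $v:=\Rf(z)f$, $w:=\Rf(z)Q^*f$ and $u:=v-PTw\in H^1$. Then $v,w,Tw\in H^2$. Moreover $v=w$ on $\pi_0$, because a point of $\pi_0$ has the same distance from $y$ and from its mirror image.

In $\{x_1>0\}$ the function $w$, and hence $Tw$, is annihilated by $-\Delta-z$. So $(-\Delta-z)u=f$ off $\pi_0$. By \eqref{T}, the jump of $\de_1u$ across $\pi_0$ equals
\[
-2\tau_0\,\de_1Tw=\alpha\,\tau_0(w-Tw)=\alpha\,\tau_0(v-Tw)=\alpha\,\tau_0u\,.
\]
These two facts say that $(A_0-z)u=f$.
\end{proof}

The generalized eigenfunctions of $A_0$ are
\begin{equation}\label{phi}
\varphi_k(x):=(2\pi)^{-3/2}\Big(e^{ik_1x_1}-\frac{\beta}{\beta-i|k_1|}\,e^{i|k_1||x_1|}\Big)e^{ik_\parallel\cdot\xp}\,,\qquad k\in\R^3\,.
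\end{equation}
The map $f\mapsto\la\varphi_k,f\ra$ extends to a unitary operator on $L^2(\R^3)$ which turns $A_0$ into multiplication by $|k|^2$. It is the Fourier transform in $\xp$ combined with the eigenfunction expansion of $-d^2/dx_1^2+\alpha\delta$ \cite[Ch.~I.3]{AGHH}. Up to phases, the latter is the sine transform on odd functions, and the Robin cosine transform \cite[Ch.~IV]{Ti} on even ones. In polar coordinates, set
\[
(\Phi(\lam)f)(\xi):=2^{-1/2}\lam^{1/4}\la\varphi_{\sqrt\lam\,\xi},f\ra\,,\qquad\lam>0\,,\ \xi\in\Sp\,.
\]
Then $(\FF f)(\lam):=\Phi(\lam)f$ defines a unitary operator $\FF:L^2(\R^3)\to L^2((0,+\infty);L^2(\Sp))$ which turns $A_0$ into multiplication by $\lam$.

Three properties can be read off \eqref{phi}:
\begin{itemize}
\item[(a)] $\Phi(\lam)^*$ is bounded from $L^2(\Sp)$ to $W^{1,\infty}\subset H^1_{-2}$, locally uniformly in $\lam$;
\item[(b)] $\lam\mapsto\Phi(\lam)\in\Bou(H^{-1}_2,L^2(\Sp))$ is norm continuous;
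\item[(c)] $\lam\mapsto\Phi(\lam)^*\in\Bou(L^2(\Sp),H^1(B))$ is smooth for every ball $B$.
\end{itemize}
For (c), observe that $|k_1|=\sqrt\lam\,|\xi_1|$ is smooth in $\lam$, uniformly in $\xi$.

\subsection{The difference of the two operators}
Since $\tau_Fu=\tau_0u$ outside $\Sigma$,
\begin{equation}\label{V}
V:=A_F-A_0=\alpha\,\ts^*J\ts\,,\qquad J:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Thus $V:H^1_{-s}\to H^{-1}_s$ is symmetric and compact for every $s$. Also, $Vu$ has compact support, and it depends only on the restriction of $u$ to a fixed ball.

Let $D$ be the set of points $x$ such that $x_1$ lies strictly between $0$ and $F(\xp)$. The fundamental theorem of calculus in $x_1$ gives a second expression for $V$:
\begin{equation}\label{layer}
\la v,Vu\ra=\alpha\int_D\sgn(x_1)\,\de_1(\bar v\,u)\,dx\,,\qquad |D|=\|F\|_{L^1(\R^2)}\,.
\end{equation}

\section{The limiting absorption principle}\label{s:LAP}

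In this section $s>1/2$ is arbitrary.

\subsection{The flat plane}

\begin{prop}[LAP for $A_0$]\label{p:LAP0}
$R_0$ extends to a norm continuous function $\Pi_\pm\to\Bou(H^{-1}_s,H^1_{-s})$, still given by \eqref{image}. On $H^{-1}_2$ one has
\begin{equation}\label{jump}
R_0^+(\lam)-R_0^-(\lam)=2\pi i\,\Phi(\lam)^*\Phi(\lam)\,,
\end{equation}
that is, $\Im\la f,R_0^\pm(\lam)f\ra=\pm\pi\|\Phi(\lam)f\|^2$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{agmon} and \eqref{image}. For $f\in C_c^\infty$, the function $\pi^{-1}\Im\la f,R_0(\lam+i\epsilon)f\ra$ is the Poisson integral of the continuous spectral density $\|\Phi(\cdot)f\|^2$. Letting $\epsilon\downarrow0$ gives \eqref{jump}, by polarization and density.
\end{proof}

\begin{lemma}\label{l:rellich}
Let $\lam>0$, let $f\in H^{-1}$ have compact support, and suppose that $\Phi(\lam)f=0$. Then $u:=R_0^\pm(\lam)f$ vanishes for $|x_1|$ large.
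\end{lemma}

\begin{proof}
The distribution $h:=(\beta-\de_1)f-\beta Q^*f$ has compact support. By \eqref{image} and \eqref{T},
\[
(\beta-\de_1)u=G_\pm*h\qquad\text{in }\{x_1>0\}\,.
\]
If $k_1<0$, then $(\beta+\de_1-\beta Q)e_k=(\beta-i|k_1|)\varphi_k$, and so
\[
\hat h(k)=(\beta+i|k_1|)\,\la\varphi_k,f\ra\,.
\]
Hence $\hat h$ vanishes on one half of the sphere $|k|^2=\lam$. Being real analytic, it vanishes on the whole sphere.

By \eqref{rellich}, $(\beta-\de_1)u=0$ in some half-space $x_1>\rho$, so that $u=e^{\beta x_1}c(\xp)$ there. As $u\in L^2_{-s}$ and $\beta>0$, this forces $c=0$. The reflection $x_1\mapsto-x_1$ commutes with $R_0^\pm(\lam)$ and preserves the hypotheses on $f$. So $u$ vanishes for large negative $x_1$ as well.
\end{proof}

\subsection{The deformed plane}

\begin{lemma}\label{l:inv}
For every $z\in\Pi_\pm$ the operator $1+VR_0(z)$ is invertible on $H^{-1}_s$.
\end{lemma}

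\begin{proof}
Since $VR_0(z)$ is compact, it suffices to prove injectivity. Let $f+VR_0(z)f=0$ and $u:=R_0(z)f$. Then $f=-Vu$ has compact support, and $(A_F-z)u=f+Vu=0$ in the sense of distributions.

If $z$ is not real, then $u\in H^1$, and so $u=0$.

If $z=\lam>0$, then $\la f,u\ra=-\la Vu,u\ra$ is real, and Proposition \ref{p:LAP0} gives $\Phi(\lam)f=0$. By Lemma \ref{l:rellich}, $u$ vanishes for $|x_1|$ large. In each of the two connected open sets $\{x_1>F(\xp)\}$ and $\{x_1<F(\xp)\}$ the function $u$ solves $(\Delta+\lam)u=0$, so it is real analytic there. Hence it vanishes in both, and again $u=0$.

In either case $f=-Vu=0$.
\end{proof}

\begin{thm}[LAP for $A_F$]\label{t:LAP}
For every $s>1/2$, $R_F$ extends to a norm continuous function $\Pi_\pm\to\Bou(H^{-1}_s,H^1_{-s})$. In particular $R_F(\lam\pm i\epsilon)\to R_F^\pm(\lam)$ as $\epsilon\downarrow0$, uniformly on compact subsets of $(0,+\infty)$. The operator $A_F$ has no eigenvalues and no singular continuous spectrum.
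\end{thm}

\begin{proof}
For nonreal $z$ we have $(A_F-z)R_0(z)=1+VR_0(z)$, whence
\begin{equation}\label{RF}
R_F(z)=R_0(z)\big(1+VR_0(z)\big)^{-1}\qquad\text{on }H^{-1}_s\,.
\end{equation}
By Proposition \ref{p:LAP0} and Lemma \ref{l:inv}, the right-hand side is norm continuous on $\Pi_\pm$. Stone's formula then shows that, on $(0,+\infty)$, the spectral measure of any $g\in C_c^\infty$ is $\pi^{-1}\Im\la g,R_F^+(\lam)g\ra\,d\lam$. Finally $A_F\ge0$, and $A_Fu=0$ with $u\in H^1$ implies $\nabla u=0$, hence $u=0$. So a dense set of vectors has absolutely continuous spectral measures.
\end{proof}

\begin{rem}
In \cite{CFP} LAP is stated in the $L^2$ spaces with weights $\la x_1\ra^{\sigma_1}\la\xp\ra^{\sigma_\parallel}$, for $\sigma_1>1/2$ and $\sigma_\parallel>3/4$. Such a weight dominates $\la x\ra^s$ with $s=\min(\sigma_1,\sigma_\parallel)$. Theorem \ref{t:LAP} therefore gives that statement for all $\sigma_1,\sigma_\parallel>1/2$, with no exceptional energies.
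\end{rem}

\section{The wave operators: existence and completeness}\label{s:wo}

From now on $s=2$, and we omit the argument $\lam$ where convenient. By \eqref{RF},
\[
N_\pm(\lam):=\big(1+VR_0^\pm(\lam)\big)^{-1}=1-VR_F^\pm(\lam)\in\Bou(H^{-1}_2)\,.
\]

\begin{thm}\label{t:wo}
The wave operators $W_\pm:=\slim_{t\to\pm\infty}e^{itA_F}e^{-itA_0}$ exist and are unitary on $L^2(\R^3)$, and $\slim_{t\to\pm\infty}e^{itA_0}e^{-itA_F}=W_\pm^*$. In particular they are asymptotically complete, and $\sigma(A_F)=\sigma_{ac}(A_F)=[0,+\infty)$. For $g\in C_c^\infty(\R^3)$,
\begin{equation}\label{W}
(\FF W_\pm^*g)(\lam)=\Phi(\lam)N_\pm(\lam)g\,.
\end{equation}
\end{thm}

\begin{proof}
\emph{Existence.} Take $f=\FF^*\phi$ with $\phi\in C_c^\infty((0,+\infty);L^2(\Sp))$. Such $f$ are dense in $L^2$ and lie in the domain of $A_0$. We have
\[
Ve^{-itA_0}f=\int_0^\infty e^{-it\lam}\,V\Phi(\lam)^*\phi(\lam)\,d\lam\,.
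\]
By (c) we may integrate by parts twice, and so $\|Ve^{-itA_0}f\|_{H^{-1}}=\mathcal O(t^{-2})$.

Both $A_0$ and $A_F$ have form domain $H^1$, so their groups are uniformly bounded on $H^1$ and on $H^{-1}$. Therefore
\begin{equation}\label{duh}
e^{itA_F}e^{-itA_0}f=f+i\int_0^te^{irA_F}\,Ve^{-irA_0}f\,dr
\end{equation}
converges in $H^{-1}$ as $t\to\pm\infty$, and it stays bounded in $H^1$. Since $\|u\|_{L^2}^2\le\|u\|_{H^1}\|u\|_{H^{-1}}$, it converges in $L^2$. Thus $W_\pm$ exist and are isometries.

\emph{Proof of \eqref{W}.} Put $t=\pm\infty$ in \eqref{duh} and insert a factor $e^{-\epsilon|r|}$, to be removed as $\epsilon\downarrow0$. Using Fubini's theorem, the identity
\[
i\int_0^{\pm\infty}e^{-\epsilon|r|}e^{ir(A_F-\lam)}\,dr=-R_F(\lam\mp i\epsilon)\,,
\]
and Theorem \ref{t:LAP}, we get
\[
\la g,W_\pm f\ra=\int_0^\infty\big\la g,(1-R_F^\mp V)\Phi^*\phi\big\ra\,d\lam=\int_0^\infty\la\Phi N_\pm g,\phi\ra\,d\lam\,.
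\]
As $\phi$ is arbitrary, this is \eqref{W}.

\emph{Completeness.} Write $g=h+VR_0^\pm h$, where $h:=N_\pm g$. Then $R_F^\pm g=R_0^\pm h$, and the symmetry of $V$ gives
\[
\Im\la g,R_F^\pm g\ra=\Im\la h,R_0^\pm h\ra=\pm\pi\|\Phi N_\pm g\|^2\,.
\]
Integrate over $\lam>0$. By the proof of Theorem \ref{t:LAP}, the left-hand side yields $\pm\pi\|g\|^2$. By \eqref{W}, the right-hand side yields $\pm\pi\|W_\pm^*g\|^2$. So $W_\pm^*$ is an isometry too, and $W_\pm$ is a unitary operator intertwining $A_0$ and $A_F$. Finally, for every $f\in L^2$,
\[
\|e^{itA_0}e^{-itA_F}W_\pm f-f\|=\|W_\pm f-e^{itA_F}e^{-itA_0}f\|\to0\qquad\text{as }t\to\pm\infty\,.\qedhere
\]
\end{proof}

\section{The scattering matrix}\label{s:sm}

The scattering operator is $S_F:=W_+^*W_-$, and the scattering matrix is defined by $(\FF S_Ff)(\lam)=S_F(\lam)(\FF f)(\lam)$. With the notation of \cite{CFP}, put
\[
M_{F,\Sigma}(\lam^+):=\ts R_0^+(\lam)\ts^*\,,\qquad L_F(\lam):=\Phi(\lam)\ts^*\,.
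\]
Explicitly, with $\varphi_k$ as in \eqref{phi} and $k=\sqrt\lam\,\xi$,
\[
\big(L_F(\lam)(\phi_F\oplus\phi_0)\big)(\xi)=\frac{\lam^{1/4}}{2^{1/2}}\int_\Sigma\Big(\overline{\varphi_k(F(\xp),\xp)}\,\phi_F(\xp)+\overline{\varphi_k(0,\xp)}\,\phi_0(\xp)\Big)d\xp\,.
\]

\begin{thm}\label{t:S}
For every $\lam>0$ the operator $1+\alpha JM_{F,\Sigma}(\lam^+)$ is invertible on $L^2(\Sigma)\oplus L^2(\Sigma)$, and
\begin{align}
S_F(\lam)&=1-2\pi i\,\Phi(\lam)N_+(\lam)V\Phi(\lam)^*\label{S1}\\
&=1-2\pi i\,\alpha\,L_F(\lam)\big(1+\alpha JM_{F,\Sigma}(\lam^+)\big)^{-1}JL_F(\lam)^*\,.\label{S2}
\end{align}
This operator is unitary and depends norm continuously on $\lam$.
\end{thm}

\begin{proof}
Let $S(\lam)$ be the right-hand side of \eqref{S1}. It is norm continuous by (b) and Proposition \ref{p:LAP0}. By \eqref{jump},
\[
N_+-N_-=-N_+V(R_0^+-R_0^-)N_-=-2\pi i\,N_+V\Phi^*\Phi N_-\,,
\]
so that $\Phi N_+=S(\lam)\Phi N_-$. By \eqref{W} and density,
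\[
(\FF W_+^*g)(\lam)=S(\lam)(\FF W_-^*g)(\lam)\quad\text{for a.e. }\lam\,,\qquad g\in L^2\,.
\]
The choice $g=W_-f$ proves \eqref{S1}. As $S_F$ is unitary, $S(\lam)$ is unitary for almost every $\lam$, and by continuity for every $\lam$.

Now use \eqref{V}, and apply \eqref{BC} with $B=\ts^*$ and $C=\alpha J\ts R_0^+$. This gives the invertibility claim and the identity $N_+V=\alpha\,\ts^*(1+\alpha JM_{F,\Sigma}(\lam^+))^{-1}J\ts$, whence \eqref{S2}.
\end{proof}

It remains to estimate $S_F(\lam)-1$. Fix a compact set $K\subset(0,+\infty)$. Below, $\lam\in K$, and $C$ denotes constants which depend only on $\alpha$ and $K$. To keep them independent of the support of $F$ we use the unweighted spaces
\[
Y:=W^{1,\infty}(\R^3)\,,\qquad X:=H^1+Y\subset H^1_{-2}\,,
\]
with $\|u\|_X:=\inf\{\|u_1\|_{H^1}+\|u_2\|_Y:u=u_1+u_2\}$. For $f\in H^{-1}$ with compact support we set
\[
\|f\|_*:=\sup\{|\la v,f\ra|:\|v\|_X\le1\}<\infty\,.
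\]

\begin{lemma}\label{l:R}
If $f\in H^{-1}$ has compact support, then $\|R_0^+(\lam)f\|_X\le C\|f\|_*$.
\end{lemma}

\begin{proof}
Since $P,T,Q$ are bounded on $X$, by \eqref{image} it suffices to estimate $G_+*f$. Fix $\zeta\in C_c^\infty$ equal to $1$ near the origin, and split $G_+=\zeta G_++(1-\zeta)G_+$.

The distribution $(1-\Delta)(\zeta G_+)-\delta$ is an integrable function, so the Fourier transform of $\zeta G_+$ is bounded by $C\la k\ra^{-2}$. Hence $\|(\zeta G_+)*f\|_{H^1}\le C\|f\|_{H^{-1}}\le C\|f\|_*$.

The translates of $(1-\zeta)G_+$ and of its first derivatives form a bounded subset of $Y$. Hence $\|((1-\zeta)G_+)*f\|_Y\le C\|f\|_*$.
\end{proof}

\begin{lemma}\label{l:V}
Suppose that $m:=\|F\|_{L^1(\R^2)}\le1$. Then, for $u,v\in X$ and $\psi,\psi'\in Y$,
\[
|\la v,Vu\ra|\le Cm^{1/3}\|v\|_X\|u\|_X\,,\qquad |\la v,V\psi\ra|\le Cm^{1/2}\|v\|_X\|\psi\|_Y\,,
\]
\[
|\la\psi',V\psi\ra|\le Cm\,\|\psi'\|_Y\|\psi\|_Y\,.
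\]
\end{lemma}

\begin{proof}
Since $|D|=m\le1$, H\"older's inequality and the embedding $H^1\subset L^6$ give
\[
\|u\|_{L^2(D)}\le Cm^{1/3}\|u\|_X\,,\qquad\|\de_1u\|_{L^2(D)}\le C\|u\|_X\,,
\]
\[
\|\psi\|_{L^2(D)}+\|\de_1\psi\|_{L^2(D)}\le Cm^{1/2}\|\psi\|_Y\,.
\]
Now apply the Leibniz rule and the Cauchy--Schwarz inequality in \eqref{layer}.
\end{proof}

\begin{thm}\label{t:est}
There is a constant $C$, depending only on $\alpha$ and $K$, such that for every $F$ and every $\lam\in K$
\[
\|S_F(\lam)-1\|_{\Bou(L^2(\Sp))}\le C\,\|F\|_{L^1(\R^2)}\,.
\]
\end{thm}

\begin{proof}
Let $m:=\|F\|_{L^1}$, and assume first that $m\le1$. Take unit vectors $a,a'\in L^2(\Sp)$ and put $\psi:=\Phi^*a$, $\psi':=\Phi^*a'$. By (a), both have norm at most $C$ in $Y$. Set $f:=N_+V\psi$, so that
\[
f=V\psi-VR_0^+f\,,\qquad\la a',(S_F(\lam)-1)a\ra=-2\pi i\,\la\psi',f\ra\,.
\]
In particular $f$ has compact support, and Lemmata \ref{l:R} and \ref{l:V} give
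\[
\|f\|_*\le Cm^{1/2}+Cm^{1/3}\|f\|_*\,.
\]
So there is $m_0\in(0,1]$, depending only on $\alpha$ and $K$, such that $\|f\|_*\le Cm^{1/2}$ whenever $m\le m_0$. For such $m$ the same lemmata yield
\[
|\la\psi',f\ra|\le|\la\psi',V\psi\ra|+|\la V\psi',R_0^+f\ra|\le Cm+Cm^{1/2}\|f\|_*\le Cm\,.
\]
If instead $m>m_0$, unitarity gives $\|S_F(\lam)-1\|\le2\le2m/m_0$.
\end{proof}

\begin{rem}
Since $\|S_F(\lam)-1\|\le2$, we obtain, for $0<\gamma\le1$,
\[
\|S_F(\lam)-1\|^2\le2C\|F\|_{L^1}\le2C\,\|F\|_\infty^{1-\gamma}\int_{\R^2}|F|^\gamma\,d\xp\,.
\]
The first inequality is a bound of the form \cite[Th.~7.7]{CFP}, with the $F$-dependent constants there replaced by a uniform one, and with no need for its second term. The second inequality gives \eqref{old}.
\end{rem}

\begin{rem}\label{r:area}
Let $F$ be Lipschitz, and equip $\pi_F$ with its area measure $\varrho\,d\xp$, where $\varrho:=(1+|\nabla F|^2)^{1/2}$. Then $A_F=-\Delta+\alpha\tau_F^*\varrho\,\tau_F$. As $\varrho=1$ outside $\Sigma$, Eq.~\eqref{V} holds with $J=\operatorname{diag}(\varrho,-1)$. With this $J$, Theorems \ref{t:LAP}, \ref{t:wo} and \ref{t:S} and their proofs are unchanged.

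In \eqref{layer} there is now the further term $\alpha\int(\varrho-1)\,\overline{\tau_Fv}\,\tau_Fu\,d\xp$. Put $m:=\|F\|_{L^1}+\|\varrho-1\|_{L^1}$, and allow $C$ to depend on a bound for $\|\nabla F\|_\infty$. Then
\[
\|\varrho-1\|_{L^p}\le Cm^{1/p}\,,\qquad\|\tau_Fu\|_{L^4}^4\le4\|u\|_{L^6}^3\|\de_1u\|_{L^2}\,.
\]
By H\"older's inequality, the new term contributes $Cm^{1/2}$, $Cm^{3/4}$ and $Cm$ to the three bounds of Lemma \ref{l:V}, which therefore remain true. Since $\varrho-1\le|\nabla F|^2/2$, the proof of Theorem \ref{t:est} gives, for this variant,
\[
\|S_F(\lam)-1\|\le C\big(\|F\|_{L^1}+\|\nabla F\|_{L^2}^2\big)\,.
\]
\end{rem}

\end{document}
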